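\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\title{Whittaker processes and a unipotent symmetry of the Wiener measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}

\def\half{\frac{1}{2}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\Bc{{\mathcal B}}
\def\Cc{{\mathcal C}}
\def\Fc{{\mathcal F}}
\def\Lc{{\mathcal L}}
\def\Tc{{\mathcal T}}
\def\afrak{{\mathfrak a}}
\def\bfrak{{\mathfrak b}}
\def\gfrak{{\mathfrak g}}
\def\nfrak{{\mathfrak n}}
\def\ufrak{{\mathfrak u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
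\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Chhaibi proved, in every Lie type, that the geometric Pitman transform of a Brownian motion with drift is a Doob transform of the quantum Toda Hamiltonian, and that the associated crystal element is conditionally distributed according to the Landau-Ginzburg potential of the flag manifold.

We give a short proof of both statements. The generators of the upper unipotent group act on paths by adapted shifts which leave the geometric Pitman transform unchanged. The Girsanov density of such a shift is a ratio of Landau-Ginzburg densities, so the conditional law follows from the uniqueness of Haar measure. The argument takes place at a fixed time and covers all drifts at once. It requires no estimate on the superpotential: the convergence of the Whittaker integral is one of its conclusions.
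\end{abstract}

\tableofcontents

\section{Introduction}

Let $\afrak$ be the real Cartan subalgebra of a complex semi-simple Lie algebra, with simple roots $\alpha_1, \dots, \alpha_r$. The quantum Toda Hamiltonian is the operator on $\afrak$ given by
\begin{align}
\label{eq:toda}
H = \half \Delta - V, \qquad V(\lambda) = \sum_{i=1}^r \frac{\langle \alpha_i, \alpha_i \rangle}{2} e^{-\alpha_i(\lambda)} .
\end{align}
A Brownian motion $X$ in $\afrak$ drives a process $B_t(X)$ in the lower Borel subgroup. For $t>0$ this process has a Bruhat decomposition
$$ B_t(X) = z_t \, \bar{w}_0 \, e^{\Lambda_t} \, u_t ,$$
with $z_t$ and $u_t$ in the upper unipotent group $U$. The path $\Lambda$ is the geometric Pitman transform of $X$. Although it carries less information than $X$, it is a Markov process, and its generator is a Doob transform of $H$. The purpose of this paper is to derive that fact from a symmetry.

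\paragraph{On earlier proofs:}
The theorem is due to Matsumoto and Yor \cite{MY00} in rank one, and to O'Connell \cite{OC12} in type $A$, where it is obtained from Givental's integral formula and intertwining relations. Bougerol \cite{Bou} gave another proof in rank one, using rotation invariance in hyperbolic spaces of large dimension.

The general case, together with the conditional law of $B_t(X)$ given $\Lambda$, is the main result of Chhaibi \cite{Chh15}, and goes back to his thesis \cite{Chh13}. His proof is the only one that we know in that generality. It has three stages. For a drift in the Weyl chamber, the process started from a finite point is constructed by conditioning the limit at $t = \infty$ of the unipotent part of $B_t(X)$. This rests on the exit law and the conditional representation theorem of \cite{Chh14b}. A filtering formula, the Rogers-Pitman criterion \cite{RP} and an analytic continuation then give all drifts. Finally the starting point is sent to infinity. For this last stage one shows that the superpotential is a positive Laurent polynomial, bounds it from below, proves that its minimizer is unique and has weight zero, and applies the Laplace method.

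\paragraph{On the symmetry:}
In rank one, the transformations $X \mapsto X + \log\left( 1 + \eps \int_0^\cdot e^{-2 X} \right)$, the fact that they preserve $\Lambda$, and the changes of probability attached to them were studied by Matsumoto and Yor \cite{MY99} and by Donati-Martin, Matsumoto and Yor \cite{DMY}; see also Hariya \cite{Har}. Those works start with the rank one theorem already in hand, whereas we argue in the opposite direction. In general type, the same transformations appear in Chhaibi's path model \cite{Chh14a, Chh14b}, where they lift to paths the rational action of $U$ introduced by Berenstein and Kazhdan \cite{BK}. What we add is the observation that their Girsanov densities determine the conditional law of $B_t(X)$, because the generators $e_1, \dots, e_r$ generate the Lie algebra of $U$.

\paragraph{Results:}
We prove Theorems 3.1 and 3.3 of \cite{Chh15}, for every Lie type and every drift, without any of the three stages above.
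\begin{itemize}
 \item Once the Wiener measure is divided by the Landau-Ginzburg density of $B_t(X)$, the joint law of $\Lambda$ and $z_t$ becomes a product whose second factor is Haar measure. This gives the conditional law.
 \item The Whittaker integral converges because the Wiener measure has finite mass.
 \item The generator of $\Lambda$ is found by averaging its drift under the conditional law.
\end{itemize}
Besides textbook Lie theory and stochastic calculus, we quote three facts on total positivity, listed in subsection \ref{subsection:crystals}. They are what makes the objects in the theorems well defined, and none of them involves a measure. No result of \cite{Chh13, Chh14a, Chh14b, Chh15} is assumed.

\section{Preliminaries}

\subsection{Lie theory}

We refer to \cite{Spr} for the structure theory. Let $G$ be a simply-connected complex semi-simple group with Lie algebra $\gfrak$ and Chevalley generators $(e_i, f_i, \alpha_i^\vee)_{1 \leq i \leq r}$. The lower and upper Borel subgroups are $B$ and $B^+$. We write $N$ and $U$ for the groups of \emph{real} points of their unipotent radicals, $\nfrak$ and $\ufrak$ for the Lie algebras of $N$ and $U$, and we set $A = \exp \afrak$ and $\bfrak = \nfrak \oplus \afrak$. The Gauss decomposition of $g \in B B^+$ is $g = [g]_- [g]_0 [g]_+$, and $[g]_{-0} = [g]_- [g]_0$.

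The Killing form $\langle \cdot, \cdot \rangle$ identifies $\afrak$ with its dual. Let $\rho$ be half the sum of the positive roots, and put
$$ c_i := \half \langle \alpha_i, \alpha_i \rangle, \qquad F := \sum_i c_i f_i .$$
Then $\alpha_i = c_i \alpha_i^\vee$, $\langle \rho, \alpha_i \rangle = c_i$ and $\langle F, e_i \rangle = 1$. As usual,
$$ x_i(t) = e^{t e_i}, \qquad y_i(t) = e^{t f_i}, \qquad \bar{s}_i = x_i(-1) y_i(1) x_i(-1) ,$$
and $t^h = e^{h \log t}$ for $t>0$ and $h \in \afrak$. Fix a reduced word ${\bf i} = (i_1, \dots, i_m)$ for the longest element $w_0$ of the Weyl group, and let $\bar{w}_0 = \bar{s}_{i_1} \cdots \bar{s}_{i_m}$. This element does not depend on the word. It satisfies $\Ad(\bar{w}_0) f_i = - e_{i^*}$, where $\alpha_{i^*} = -w_0 \alpha_i$.

Let $\chi_i: U \rightarrow \R$ and $\chi_i^-: N \rightarrow \R$ be the homomorphisms with $\chi_i(x_j(t)) = \chi_i^-(y_j(t)) = \delta_{ij} t$. The differential of $\chi := \sum_i \chi_i$ is the linear form $\langle F, \cdot \rangle$ on $\ufrak$. For $u \in U$, define
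$$ p(u) := \sum_i \chi_i(u) \alpha_i \in \afrak .$$
Since $\log u \in \sum_i \chi_i(u) e_i + [\ufrak, \ufrak]$ and $[e_i, F] = \alpha_i$, we have
\begin{align}
\label{eq:AdF}
\Ad(u) F \in F + p(u) + \ufrak .
\end{align}

\subsection{Processes on the Borel subgroup}

A path will always be a continuous map $\pi: \R_+ \rightarrow \afrak$ with $\pi_0 = 0$. Following \cite{BBO}, with the normalization of \cite{Chh15}, define
\begin{align}
\label{eq:flow}
B_t(\pi) := N_t(\pi) e^{\pi_t}, \qquad \dot{N}_t = N_t \sum_i c_i e^{-\alpha_i(\pi_t)} f_i, \qquad N_0 = \Id .
\end{align}
The map $\pi \mapsto B(\pi)$ is continuous for locally uniform convergence. When $\pi$ is smooth, $B(\pi)$ is the unique solution of
\begin{align}
\label{eq:ode}
B_t^{-1} \dot{B}_t = \dot{\pi}_t + F, \qquad B_0 = \Id .
\end{align}
Throughout, $\mu \in \afrak$ is arbitrary, $W$ is a standard Brownian motion in $\afrak$, and $X_t = W_t + \mu t$.

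\subsection{Total positivity and geometric crystals}
\label{subsection:crystals}

Let $U_{\geq 0}$ and $N_{\geq 0}$ be the monoids generated by the $x_i(t)$ and by the $y_i(t)$, for $t \geq 0$. Put $U_{>0} = U_{\geq 0} \cap B \bar{w}_0 B$ and $N_{>0} = N_{\geq 0} \cap B^+ \bar{w}_0 B^+$. We use the following facts.
\begin{itemize}
 \item[(P1)] (\cite{Lus}, Section 2 and Proposition 4.2; see also \cite{BZ}.) The sets $U_{\geq 0}$ and $N_{\geq 0}$ are closed. The set $U_{>0}$ is open in $U$, and $x_{\bf i}(t_1, \dots, t_m) := x_{i_1}(t_1) \cdots x_{i_m}(t_m)$ is a diffeomorphism from $\R_{>0}^m$ onto $U_{>0}$.
 \item[(P2)] (\cite{Lus}, Theorem 8.7; see also \cite{BZ}.) The map $z \mapsto [z \bar{w}_0]_-$ is a bijection from $U_{>0}$ onto $N_{>0}$.
 \item[(P3)] (\cite{BBO}, Lemma 3.4, transposed.) If $\dot{N}_t = N_t \sum_i n_i(t) f_i$ and $N_0 = \Id$, with $n_i$ continuous and positive, then $N_t \in B^+ \bar{w}_0 B^+$ for all $t>0$.
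\end{itemize}

Let $\Bc := N_{>0} A$. For $z \in U_{>0}$, the element $[z \bar{w}_0]_0$ lies in $A$; Lemma \ref{lemma:toric} computes it directly. By (P2), every $b \in \Bc$ is therefore uniquely of the form
\begin{align}
\label{eq:bruhat}
b = z \bar{w}_0 e^{\lambda} u, \qquad z \in U_{>0}, \ \lambda \in \afrak, \ u \in U ,
\end{align}
and $b \mapsto (z, \lambda)$ is a diffeomorphism from $\Bc$ onto $U_{>0} \times \afrak$, with inverse $b = [z \bar{w}_0]_{-0} e^\lambda$. We use $(z, \lambda)$ as coordinates on $\Bc$. The highest weight and the weight of $b$ are
$$ \hw(b) := \log [\bar{w}_0^{-1} b]_0 = \lambda, \qquad \wt(b) := \log [b]_0 = \lambda + \log [z \bar{w}_0]_0 .$$
The geometric crystal $\Bc(\lambda)$ is the fiber $\hw^{-1}(\lambda)$, and $z$ is the Lusztig parameter of $b$.

For any path $\pi$, the Euler scheme for \eqref{eq:flow} expresses $N_t(\pi)$ as a limit of elements of $N_{\geq 0}$. So (P1) and (P3) give $B_t(\pi) \in \Bc$ for $t>0$. We denote its components in \eqref{eq:bruhat} by $z_t(\pi)$, $\Lambda_t(\pi)$ and $u_t(\pi)$, and omit the argument when $\pi = X$. The path $\Lambda(\pi) = \Tc_{w_0} \pi$ is the geometric Pitman transform of $\pi$. We set $\Fc_t^\Lambda := \sigma\left( \Lambda_s ; \ 0 < s \leq t \right)$.

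\subsection{Landau-Ginzburg potentials}

The superpotential and the toric measure on $\Bc(\lambda)$ are
$$ f_B(b) := \chi(z) + \chi(u), \qquad \omega(db) := \prod_{j=1}^m \frac{dt_j}{t_j} \quad \textrm{for } z = x_{\bf i}(t_1, \dots, t_m) .$$
The Landau-Ginzburg potential is the measure $e^{-f_B} \omega$. As in \cite{Chh15}, the Whittaker function is defined by
\begin{align}
\label{eq:psi}
\psi_\mu(\lambda) := \int_{\Bc(\lambda)} e^{\langle \mu, \wt(b) \rangle - f_B(b)} \omega(db) .
\end{align}
For the moment it takes its values in $(0, \infty]$.

\section{Main results}

\subsection{The highest weight process}

\begin{thm}[Theorem 3.1 in \cite{Chh15}]
\label{thm:markov}
For every $\mu \in \afrak$, the process $\left( \Lambda_t ; \ t>0 \right)$ is a diffusion in its own filtration, with infinitesimal generator
$$ \Lc = \half \Delta + \langle \nabla \log \psi_\mu, \nabla \rangle = \psi_\mu^{-1} \left( H - \half \langle \mu, \mu \rangle \right) \psi_\mu .$$
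\end{thm}
\begin{proof}
See subsection \ref{subsection:generator}.
\end{proof}

\subsection{The conditional distribution on the crystal}

\begin{thm}[Theorem 3.3 in \cite{Chh15}]
\label{thm:conditional}
For every $\mu \in \afrak$ and $t>0$, almost surely $\psi_\mu(\Lambda_t) < \infty$ and
$$ \P\left( B_t(X) \in db \ | \ \Fc_t^\Lambda \right) = \frac{1}{\psi_\mu(\Lambda_t)} e^{\langle \mu, \wt(b) \rangle - f_B(b)} \omega(db) \quad \textrm{on } \Bc(\Lambda_t) .$$
\end{thm}
\begin{proof}
See subsection \ref{subsection:conditional}.
\end{proof}

\subsection{The Whittaker function}

The formulas for $\Lc$ rely on the following properties, which we prove as well.

\begin{proposition}
\label{proposition:whittaker}
For every $\mu \in \afrak$, the function $\psi_\mu$ is finite and smooth on $\afrak$, and
$$ H \psi_\mu = \half \langle \mu, \mu \rangle \psi_\mu .$$
\end{proposition}
\begin{proof}
See subsections \ref{subsection:finite} and \ref{subsection:toda}.
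\end{proof}

\subsection{Outline and strategy of proof}

\begin{itemize}
 \item Section \ref{section:haar} writes the integrand of \eqref{eq:psi} as $k(z, \lambda) dz$, where $dz$ is Haar measure on $U$, and recalls how Haar measure is recognized.
 \item Section \ref{section:symmetry} contains the main argument. The shift of paths which sends $z_t$ to $x_i(\eps) z_t$ changes the Wiener measure by a ratio of two values of $k$. Theorem \ref{thm:conditional} follows.
 \item Section \ref{section:whittaker} deduces Proposition \ref{proposition:whittaker} and Theorem \ref{thm:markov} by differentiating $k$.
\end{itemize}

\section{Haar measure on the geometric crystal}
\label{section:haar}

\subsection{Comparison with the toric measure}

The next lemma is a change of coordinates, known in substance (see \cite{Rie08, Rie12, Lam}). We include a direct proof. Let $w_j = s_{i_1} \cdots s_{i_j}$ for $1 \leq j \leq m$, and let $\beta_j = s_{i_1} \cdots s_{i_{j-1}} \alpha_{i_j} = -w_j \alpha_{i_j}$ be the enumeration of the positive roots attached to ${\bf i}$.

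\begin{lemma}
\label{lemma:toric}
For $z = x_{\bf i}(t_1, \dots, t_m) \in U_{>0}$, we have $[z \bar{w}_0]_0 = \prod_j t_j^{\beta_j^\vee}$. Moreover, there is a Haar measure $dz$ on $U$ whose restriction to $U_{>0}$ is
$$ dz = \theta(z) \prod_{j=1}^m \frac{dt_j}{t_j}, \qquad \textrm{where } \theta(z) := e^{\langle \rho, \log [z \bar{w}_0]_0 \rangle} .$$
\end{lemma}
\begin{proof}
In $SL_2$ one checks that $x_i(t) = y_i(1/t) \, t^{\alpha_i^\vee} \bar{s}_i^{-1} y_i(1/t)$. Since $x_i(t)$ normalizes $\ker \chi_i^-$, it follows that for $n \in N$,
$$ n \, x_i(t) \in y_i\left( \chi_i^-(n) + 1/t \right) t^{\alpha_i^\vee} \bar{s}_i^{-1} N .$$
Applying this to the factors of $z$ from left to right gives
$$ z = \prod_{j=1}^m \left( y_{i_j}(\gamma_j + 1/t_j) \, t_j^{\alpha_{i_j}^\vee} \, \bar{s}_{i_j}^{-1} \right) n', \qquad n' \in N ,$$
where $\gamma_j$ is a smooth function of $t_1, \dots, t_{j-1}$ alone. Now move the torus and Weyl group factors to the right. We get $z = n a \bar{w}_0^{-1} n'$ with
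$$ a = \prod_j t_j^{\beta_j^\vee}, \qquad n = \prod_j e^{v_j f_{\beta_j}}, \qquad v_j = (\gamma_j + 1/t_j) \prod_{l<j} t_l^{-\langle \beta_j, \beta_l^\vee \rangle} ,$$
where $f_{\beta_j}$ is a fixed root vector of weight $-\beta_j$. Thus $z \bar{w}_0 \in n a U$, which is the first claim.

The measure $dn = \prod_j dv_j$ is a Haar measure on $N$, and the map $(t_j) \mapsto (v_j)$ is triangular. From $\sum_{j \leq l} \beta_j = \rho - w_l \rho$ we get $\sum_{j>l} \langle \beta_j, \beta_l^\vee \rangle = \langle \rho + w_l \rho, \beta_l^\vee \rangle = \langle \rho, \beta_l^\vee \rangle - 1$. Hence
$$ dn = \prod_l t_l^{-2 - \sum_{j>l} \langle \beta_j, \beta_l^\vee \rangle} dt_l = \theta(z)^{-1} \prod_l \frac{dt_l}{t_l} .$$
Finally, $z = n a \bar{w}_0^{-1} n'$ shows that the Maurer-Cartan forms satisfy
$$ z^{-1} \mathrm{d} z \equiv \Ad\left( n'^{-1} \bar{w}_0 a^{-1} \right)\left( n^{-1} \mathrm{d} n \right) \mod \bfrak .$$
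Here $\Ad(a^{-1})$ has determinant $\theta(z)^2$ on $\nfrak$, and $\Ad(n'^{-1})$ is unipotent on $(\bfrak \oplus \ufrak)/\bfrak \approx \ufrak$. So $dz = \theta(z)^2 dn$ for a suitable normalization of $dz$, which gives the second claim.
\end{proof}

The integrand of \eqref{eq:psi} is therefore $k(z, \lambda) dz$, where $k$ is the smooth positive function on $\Bc$ defined by
\begin{align}
\label{eq:k}
k(b) := \exp\left( \langle \mu - \rho, \wt(b) \rangle + \langle \rho, \hw(b) \rangle - f_B(b) \right) .
\end{align}
Reduced words play no further role in the proofs.

\begin{example}[$A_1$ type]
Scale the form so that $\afrak = \R$, $\alpha = 2$ and $\rho = 1$. For $z = x_1(t)$ we have $u = x_1(e^{-2\lambda}/t)$, $\wt(b) = \lambda + \log t$ and $dz = dt$. Thus $k = e^{\mu \lambda} t^{\mu - 1} \exp\left( -t - e^{-2\lambda}/t \right)$, which is proportional to a generalized inverse Gaussian density.
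\end{example}

\subsection{A characterization}

\begin{lemma}
\label{lemma:haar}
Let $\nu$ be a Radon measure on $U_{>0}$. Assume that for every $i$ and every $\varphi \in \Cc_c^\infty(U_{>0})$,
$$ \int \varphi\left( x_i(\eps) z \right) \nu(dz) = \int \varphi(z) \nu(dz) $$
for all small enough $\eps>0$. Then $\nu$ is a constant multiple of $dz$.
\end{lemma}
\begin{proof}
For $\xi \in \ufrak$, let $D_\xi \varphi(z) = \frac{d}{d\eps} \varphi(e^{\eps \xi} z)_{|\eps = 0}$. The set of $\xi$ such that $\int D_\xi \varphi \, d\nu = 0$ for all test functions $\varphi$ is a Lie subalgebra, because $[D_\xi, D_{\xi'}] = -D_{[\xi, \xi']}$. It contains every $e_i$, so it is $\ufrak$. In exponential coordinates, $dz$ is a Lebesgue measure, and the vector fields $D_\xi$ are divergence free and span the tangent space at each point. All first derivatives of the distribution $\nu$ therefore vanish. We conclude because $U_{>0}$ is connected.
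\end{proof}

\section{The unipotent symmetry}
\label{section:symmetry}

\subsection{Action on paths}

Fix $i$ and $\eps>0$. For a path $\pi$, define
$$ I_t(\pi) := c_i \int_0^t e^{-\alpha_i(\pi_s)} ds = \chi_i^-\left( N_t(\pi) \right), \qquad q_t := \frac{\eps \, e^{-\alpha_i(\pi_t)}}{1 + \eps I_t(\pi)} ,$$
and the transformed path
\begin{align}
\label{eq:T}
(T \pi)_t := \pi_t + \log\left( 1 + \eps I_t(\pi) \right) \alpha_i^\vee = \pi_t + \alpha_i \int_0^t q_s \, ds .
\end{align}
Since $e^{-\alpha_i(T\pi)} = e^{-\alpha_i(\pi)} (1 + \eps I(\pi))^{-2}$, one integration gives
\begin{align}
\label{eq:image}
1 - \eps I_t(T\pi) = \frac{1}{1 + \eps I_t(\pi)} > 0, \qquad q_t = \frac{\eps \, e^{-\alpha_i((T\pi)_t)}}{1 - \eps I_t(T\pi)} .
\end{align}
The following identity is the path form of the action of \cite{BK}; compare \cite{Chh14a}.

\begin{lemma}
\label{lemma:action}
For every path $\pi$, we have $B_t(T\pi) = x_i(\eps) B_t(\pi) x_i(-q_t)$. Consequently, for $t>0$,
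$$ \Lambda_t(T\pi) = \Lambda_t(\pi), \qquad z_t(T\pi) = x_i(\eps) z_t(\pi), $$
and
\begin{align}
\label{eq:ratio}
\log \frac{k\left( B_t(T\pi) \right)}{k\left( B_t(\pi) \right)} = q_t - \eps + \langle \mu - \rho, \alpha_i \rangle \int_0^t q_s \, ds .
\end{align}
\end{lemma}
\begin{proof}
By continuity we may assume that $\pi$ is smooth. Then $\dot{q} = -q \, \alpha_i(\dot{\pi}) - c_i q^2$ and $q_0 = \eps$. The curve $g_t = x_i(\eps) B_t(\pi) x_i(-q_t)$ starts at $\Id$ and satisfies
\begin{align*}
g^{-1} \dot{g} & = \Ad\left( x_i(q) \right)\left( \dot{\pi} + F \right) - \dot{q} e_i \\
 & = \dot{\pi} + q \alpha_i + F - \left( q \, \alpha_i(\dot{\pi}) + c_i q^2 + \dot{q} \right) e_i
   = \dot{\pi} + q \alpha_i + F .
\end{align*}
This is equation \eqref{eq:ode} for $T\pi$, so $g = B(T\pi)$. By uniqueness in \eqref{eq:bruhat}, the triple $(z, \lambda, u)$ is replaced by $(x_i(\eps) z, \lambda, u x_i(-q_t))$. Hence $f_B$ changes by $\eps - q_t$. The weight changes by $(T\pi)_t - \pi_t$, and \eqref{eq:ratio} follows from \eqref{eq:k} and \eqref{eq:T}.
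\end{proof}

\subsection{Action on the Wiener measure}

The computation below is one-dimensional, and of the kind found in \cite{MY99, DMY}. Its interest here is that the density turns out to be the ratio in \eqref{eq:ratio}.

\begin{proposition}
\label{proposition:girsanov}
For $t>0$ and every non-negative measurable functional $\Phi$ of a path on $[0,t]$,
$$ \E\left( \Phi(TX) \, \frac{k\left( B_t(TX) \right)}{k\left( B_t(X) \right)} \right) = \E\left( \Phi(X) \, \one_{\{ \eps I_t(X) < 1 \}} \right) .$$
\end{proposition}
\begin{proof}
Let $q$ be associated with $\pi = X$. It\^o's formula and $c_i = \langle \rho, \alpha_i \rangle$ give
$$ dq_s = -q_s \langle \alpha_i, dW_s \rangle - c_i q_s^2 \, ds - \langle \mu - \rho, \alpha_i \rangle q_s \, ds .$$
Comparing with \eqref{eq:ratio}, we find
$$ \frac{k\left( B_t(TX) \right)}{k\left( B_t(X) \right)} = \exp\left( -\int_0^t \langle q_s \alpha_i, dW_s \rangle - \half \int_0^t \| q_s \alpha_i \|^2 ds \right) =: Z_t .$$
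This is the Girsanov exponential of the shift \eqref{eq:T}, and it only remains to localize. Let
$$ \sigma_n(\pi) := \inf\left\{ s \geq 0 \ : \ \| \pi_s \| \geq n \ \textrm{ or } \ \eps I_s(\pi) \geq 1 - 1/n \right\}, \qquad \tau := \sigma_n(TX) .$$
By \eqref{eq:image}, $q$ is bounded on $[0, \tau]$ by a constant. By Girsanov's theorem (\cite{RY}, Chapter VIII), $Y := X + \alpha_i \int_0^{\cdot \wedge \tau} q_s ds$ is a Brownian motion with drift $\mu$ on $[0,t]$ under the probability $Z_{t \wedge \tau} \P$. As $Y$ agrees with $TX$ up to time $\tau$, we have $\sigma_n(Y) = \tau$. Therefore
$$ \E\left( \Phi(TX) Z_t \one_{\{ \sigma_n(TX) > t \}} \right) = \E\left( \Phi(X) \one_{\{ \sigma_n(X) > t \}} \right) .$$
The sets $\{ \pi : \sigma_n(\pi) > t \}$ increase to $\{ \pi : \eps I_t(\pi) < 1 \}$, which always contains $TX$ by \eqref{eq:image}. Monotone convergence ends the proof.
\end{proof}

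\subsection{The conditional law}
\label{subsection:conditional}

\begin{proof}[Proof of theorem \ref{thm:conditional}]
Fix $t>0$, and write $\Lambda$ for the path $(\Lambda_s; \ 0 < s \leq t)$. Let $S$ be a measurable subset of $\Cc\left( (0,t], \afrak \right)$ on which the endpoint $\eta \mapsto \eta_t$ is bounded. Since $k$ is continuous and positive, the formula
$$ \int \varphi \, d\nu_S := \E\left( \frac{\one_S(\Lambda) \, \varphi(z_t)}{k(z_t, \Lambda_t)} \right) $$
defines a Radon measure $\nu_S$ on $U_{>0}$. Take $\varphi \in \Cc_c^\infty(U_{>0})$, and apply Proposition \ref{proposition:girsanov} to the positive and negative parts of
$$ \Phi(\pi) = \frac{\one_S\left( \Lambda(\pi) \right) \varphi\left( z_t(\pi) \right)}{k\left( B_t(\pi) \right)} .$$
By Lemma \ref{lemma:action}, the result is
$$ \int \varphi\left( x_i(\eps) z \right) \nu_S(dz) = \E\left( \frac{\one_S(\Lambda) \, \varphi(z_t)}{k(z_t, \Lambda_t)} \one_{\{ \eps I_t(X) < 1 \}} \right) .$$
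Now $I_t(X) = \chi_i^-\left( [B_t(X)]_- \right)$ is a continuous function of $(z_t, \Lambda_t)$, so it is bounded on the event $\one_S(\Lambda) \varphi(z_t) \neq 0$. For small $\eps$ the last indicator can thus be removed. Lemma \ref{lemma:haar} applies, and $\nu_S = M(S) \, dz$ for a constant $M(S)$.

Choose a test function $\varphi_0 \geq 0$ with $\int \varphi_0 \, dz = 1$. Then $M(S) = \E\left( \one_S(\Lambda) \varphi_0(z_t) / k(z_t, \Lambda_t) \right)$, and this formula defines a $\sigma$-finite measure $M$ on $\Cc\left( (0,t], \afrak \right)$. We have shown that the image of the measure $k(z_t, \Lambda_t)^{-1} \P$ under $(\Lambda, z_t)$ is $M \otimes dz$. In other words,
\begin{align}
\label{eq:joint}
\P\left( \Lambda \in d\eta, \ z_t \in dz \right) = k(z, \eta_t) \, M(d\eta) \, dz .
\end{align}
Integrating over $z$, the law of $\Lambda$ is $\psi_\mu(\eta_t) M(d\eta)$. Its mass is $1$, so $\psi_\mu(\eta_t)$ is finite for $M$-almost every $\eta$, and $\psi_\mu(\Lambda_t)$ is finite almost surely. By \eqref{eq:joint}, the conditional law of $z_t$ given $\Fc_t^\Lambda$ is $k(z, \Lambda_t) dz / \psi_\mu(\Lambda_t)$, as claimed.
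\end{proof}

\section{Whittaker functions and the Markov property}
\label{section:whittaker}

In this section $\nabla$ and $\Delta$ act on the variable $\lambda$, with $z$ fixed, and $p$ stands for $p(u(z, \lambda))$. The identity $b(z, \lambda) = b(z, 0) e^\lambda$ gives $u(z, \lambda) = e^{-\lambda} u(z, 0) e^{\lambda}$. Writing $g_i(z) := \chi_i(u(z,0))$, we get $\chi_i(u) = e^{-\alpha_i(\lambda)} g_i(z)$ and
\begin{align}
\label{eq:laplace}
k(z, \lambda) = e^{\langle \mu, \lambda \rangle} \exp\Big( -\sum_i e^{-\alpha_i(\lambda)} g_i(z) \Big) k_0(z)
\end{align}
for a positive function $k_0$. The divergence of $p$ is $-\sum_i 2 c_i \chi_i(u) = -2 \langle \rho, p \rangle$. Hence
\begin{align}
\label{eq:derivatives}
\nabla k = (\mu + p) k, \qquad \half \Delta k = \left( \half \| \mu \|^2 + \langle \mu - \rho, p \rangle + \half \| p \|^2 \right) k .
\end{align}

\subsection{Convergence of the integral}
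\label{subsection:finite}

\begin{lemma}
\label{lemma:finite}
The function $\psi_\mu = \int_{U_{>0}} k \, dz$ is finite and smooth on $\afrak$. It can be differentiated under the integral sign, each derivative of $k$ being dominated by an integrable function of $z$, locally uniformly in $\lambda$.
\end{lemma}
\begin{proof}
We first check that the law of $\Lambda_1$ has full support. The Wiener measure with drift has full support, and $\pi \mapsto \Lambda_1(\pi) = \hw(N_1(\pi)) + \pi_1$ is continuous. So it suffices to see that this map has dense image. Given $x \in \afrak$, let $\pi^\delta$ vanish on $[0, 1-\delta]$ and then move linearly to reach $x$ at time $1$. As $\delta \rightarrow 0$, we have $N_1(\pi^\delta) \rightarrow e^F$, so $\Lambda_1(\pi^\delta)$ tends to $\hw(e^F) + x$, which is an arbitrary point.

By Theorem \ref{thm:conditional}, $\psi_\mu$ is then finite on a dense subset of $\afrak$. By \eqref{eq:laplace}, $e^{-\langle \mu, \lambda \rangle} \psi_\mu(\lambda)$ is the value at $y = (e^{-\alpha_i(\lambda)})_i$ of the Laplace transform
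$$ y \mapsto \int_{U_{>0}} e^{-\sum_i y_i g_i(z)} k_0(z) \, dz .$$
The set where this transform is finite is convex and contains a dense subset of $\R_{>0}^r$. It therefore contains $\R_{>0}^r$. The remaining assertions hold for any Laplace transform in the interior of its domain.
\end{proof}

\subsection{The quantum Toda equation}
\label{subsection:toda}

The equation follows from one integration by parts on $U$. This is a concrete form of Kostant's Casimir computation \cite{Kos}. For this integral, representation-theoretic proofs were given in \cite{GKLO} for type $A$, and by Rietsch \cite{Rie12} and Lam \cite{Lam} in general.

\begin{proof}[End of the proof of proposition \ref{proposition:whittaker}]
Fix $\lambda$, and consider
$$ E := -\Ad(\bar{w}_0 e^\lambda) F = \sum_i c_i e^{-\alpha_i(\lambda)} e_{i^*}, \qquad R \varphi(z) := \frac{d}{d\eps} \varphi\left( z e^{\eps E} \right)_{|\eps = 0} .$$
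We compute $Rk$. Clearly $R \chi(z) = V(\lambda)$. Let $b_\eps$ and $u_\eps$ correspond to the point $(z e^{\eps E}, \lambda)$, so that $b_\eps = b u^{-1} e^{-\eps F} u_\eps$. By \eqref{eq:AdF}, $\Ad(u^{-1}) F = F - p + \xi$ for some $\xi \in \ufrak$. Differentiating at $\eps = 0$,
$$ b^{-1} \dot{b} = -F + p - \xi + u^{-1} \dot{u} .$$
The left side lies in $\bfrak$. Taking components in $\afrak$ and in $\ufrak$, we find $R \wt(b) = p$ and $u^{-1} \dot{u} = \xi$. The invariance of the Killing form gives
$$ 0 = \langle F, F \rangle = \langle F - p + \xi, F - p + \xi \rangle = \| p \|^2 + 2 \langle F, \xi \rangle ,$$
so $R \chi(u) = \langle F, \xi \rangle = -\half \| p \|^2$. With \eqref{eq:k} and \eqref{eq:derivatives}, this yields
\begin{align}
\label{eq:Rk}
Rk = \left( \langle \mu - \rho, p \rangle - V(\lambda) + \half \| p \|^2 \right) k = \left( H - \half \| \mu \|^2 \right) k .
\end{align}
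By Lemma \ref{lemma:finite}, the functions $k$, $pk$ and $Rk$ are integrable on $U_{>0}$, and it remains to prove that $\int Rk \, dz = 0$.

The function $\theta$ of Lemma \ref{lemma:toric} is the product of the fundamental principal minors of $z \bar{w}_0$. It is thus a polynomial on $U$ which vanishes outside $B \bar{w}_0 B$. By (P1), it vanishes on the boundary of $U_{>0}$. Take $\zeta \in \Cc_c^\infty(\R)$ with $\zeta(0) = 1$. The function $h_n := \zeta(n^{-1} \log \theta) k$, extended by zero outside $U_{>0}$, is then smooth on $U$. As $R \log \theta = \langle \rho, p \rangle$,
$$ R h_n = \zeta(n^{-1} \log \theta) \, Rk + n^{-1} \zeta'(n^{-1} \log \theta) \, \langle \rho, p \rangle k .$$
Both $h_n$ and $R h_n$ are integrable, and $dz$ is right invariant. Hence
$$ \int_U R h_n \, dz = \int_0^1 \int_U R h_n\left( z e^{\eps E} \right) dz \, d\eps = \int_U \left( h_n\left( z e^{E} \right) - h_n(z) \right) dz = 0 .$$
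Letting $n \rightarrow \infty$ gives $\int Rk \, dz = 0$ by dominated convergence.
\end{proof}

\subsection{The generator of the highest weight process}
\label{subsection:generator}

\begin{proof}[Proof of theorem \ref{thm:markov}]
For a smooth path $\pi$, differentiate $B(\pi) = z \bar{w}_0 e^{\Lambda} u$ in time and use \eqref{eq:ode}:
$$ \Ad(u)\left( \dot{\pi} + F \right) = \Ad\left( \bar{w}_0 e^{\Lambda} \right)^{-1}\left( z^{-1} \dot{z} \right) + \dot{\Lambda} + \dot{u} u^{-1} .$$
The three terms on the right lie in $\nfrak$, $\afrak$ and $\ufrak$. By \eqref{eq:AdF}, $\dot{\Lambda} = \dot{\pi} + p(u)$. In integrated form this extends to all paths by continuity. So, for $0 < t_0 \leq t$,
$$ \Lambda_t = \Lambda_{t_0} + W_t - W_{t_0} + \int_{t_0}^t \left( \mu + p(u_s) \right) ds .$$
By Theorem \ref{thm:conditional}, equation \eqref{eq:derivatives} and Lemma \ref{lemma:finite}, $\E\left( \| p(u_s) \| \ | \ \Fc_s^\Lambda \right)$ is a locally bounded function of $\Lambda_s$ which does not depend on $s$, and
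$$ \E\left( \mu + p(u_s) \ | \ \Fc_s^\Lambda \right) = \frac{1}{\psi_\mu(\Lambda_s)} \int_{U_{>0}} \nabla k(z, \Lambda_s) \, dz = \nabla \log \psi_\mu(\Lambda_s) .$$
Let $\varphi \in \Cc_c^\infty(\afrak)$ and $\Lc = \half \Delta + \langle \nabla \log \psi_\mu, \nabla \rangle$. In It\^o's formula for $\varphi(\Lambda_t)$, the stochastic integral is a martingale, and the drift is integrable by the bound just noted. Conditioning the drift at time $s$ on $\Fc_s^\Lambda$, we obtain
$$ \E\left( \varphi(\Lambda_t) - \varphi(\Lambda_{t_0}) - \int_{t_0}^t \Lc \varphi(\Lambda_s) \, ds \ \Big| \ \Fc_{t_0}^\Lambda \right) = 0 .$$
The continuous process $\Lambda$ thus solves the martingale problem for $\Lc$ in its own filtration. By localization and L\'evy's characterization (\cite{RY}, Chapter VII), for each $t_0 > 0$ the process
$$ \Lambda_t - \Lambda_{t_0} - \int_{t_0}^t \nabla \log \psi_\mu(\Lambda_s) \, ds, \qquad t \geq t_0, $$
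is an $\Fc^\Lambda$-Brownian motion. The drift $\nabla \log \psi_\mu$ is smooth, so this stochastic differential equation has pathwise uniqueness. Therefore $\Lambda$ is a time-homogeneous strong Markov process with generator $\Lc$. The second expression of $\Lc$ follows from Proposition \ref{proposition:whittaker}.
\end{proof}

\begin{rmk}
The function $\psi_\mu$ is also the class-one Whittaker function in the sense of Baudoin and O'Connell \cite{BOC}. Indeed, the anti-automorphism of $G$ which fixes every $x_i(t)$ and $y_i(t)$ and inverts $A$ preserves $\Bc$ and exchanges the roles of $z$ and $u$. So the $g_i$ are positive. For $\mu$ in the open Weyl chamber, \eqref{eq:laplace} and Lemma \ref{lemma:toric} then show that $e^{-\langle \mu, \lambda \rangle} \psi_\mu(\lambda)$ is bounded by
$$ \int_{\R_{>0}^m} \prod_{j=1}^m t_j^{\langle \mu, \beta_j^\vee \rangle} e^{-t_j} \frac{dt_j}{t_j} = \prod_{j=1}^m \Gamma\left( \langle \mu, \beta_j^\vee \rangle \right) ,$$
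and tends to this value when all the $\alpha_i(\lambda)$ go to $+\infty$. These are the conditions which single out that eigenfunction of $H$.
\end{rmk}

\end{document}
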